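\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Coalescence on an infinite bus line]{A necessary and sufficient condition for coalescence on an infinite bus line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buses travel along the half line of integers. Customers arrive at Poisson times and wait at station $n$ only if a bus is fewer than $d_n$ stations away. Bansaye and Camanes decided whether two buses coalesce almost surely for a class of non-decreasing sequences $(d_n)$, leaving out the critical case. We give an explicit necessary and sufficient condition which holds for every sequence $(d_n)$, for station-dependent arrival rates and travel times, for random boarding times with finite variance and for any number of buses. We also characterize the lines on which the normalized departure times of a single bus have a random limit.

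For bounded $(d_n)$ and bounded travel times no variance is needed: the buses coalesce almost surely if and only if an aging branching process without immigration dies out. In particular they coalesce in the critical case.
\end{abstract}

\maketitle

\begin{key} Queueing systems, Polling, Bus bunching, Branching processes in varying environment, Immigration.
\end{key}
\begin{ams} 60J80, 60K25, 60F15, 60G42.
\end{ams}

\tableofcontents

\section{Introduction \& Main results}

This paper deals with the infinite bus line of Bansaye and Camanes \cite{BC}. A late bus finds more customers and gets later still, while the bus behind it may find fewer and catch up. The question is whether catching up is certain. We first describe the model, in a more general form than in \cite{BC}, and then state the answer.

\subsection{Queueing system for a bus line}\label{sec:model}
Station $0$ is the depot. Customers reach station $n\ge1$ according to a Poisson process of intensity $\alpha_n$. Their boarding times are copies of a random variable $S>0$ with $\E S=1$. All these objects are independent, and $A_n(s,t]$ is the total boarding time of the customers who reach station $n$ during $(s,t]$. The trip from $n-1$ to $n$ takes time $\tau_n$. A customer at station $n$ waits only if the next bus has already left station
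\[\ell_n=n-d_n .\]
The sequence of integers $(d_n)$ is the \emph{discipline}. Throughout the paper we assume
\begin{equation}\tag{H}\label{H}
1\le d_n\le n,\qquad 0<\inf_n\alpha_n\le\sup_n\alpha_n<1,\qquad \tau_-:=\inf_n\tau_n>0 .
\end{equation}
The line is \emph{homogeneous} if $\alpha_n=\alpha$ and $\tau_n=\tau$ for all $n$.

Bus $k\geq 1$ leaves station $n$ at time $H^{(k)}_n$. The times $H_0^{(k)}=\mu_k$ are deterministic, with $0=\mu_1<\mu_2<\cdots$, and we put $H^{(0)}\equiv0$. Bus $k$ reaches station $n\ge 1$ at time $a=H^{(k)}_{n-1}+\tau_n$. If $a>H_n^{(k-1)}$, it stays until the queue is empty:
\[
H_n^{(k)}=\min\Big\{t\ge a:\ t=a+A_n\big(H^{(k)}_{\ell_n}\vee H_n^{(k-1)},\,t\big]\Big\}.
\]
Otherwise it has caught up with bus $k-1$, and $H_n^{(k)}=H_n^{(k-1)}$. These two buses travel together from station
\[N_k=\inf\{n\ge1: H_n^{(k)}=H_n^{(k-1)}\}\]
on. Note that $N_1=\infty$. We call the line
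\begin{itemize}
\item \emph{coalescent} if $\P(N_k<\infty\text{ for all }k\ge2)=1$ for every choice of $(\mu_k)$;
\item \emph{separating} if $\P(N_2=\dots=N_K=\infty)>0$ for every $K$ and every choice of $(\mu_k)$.
\end{itemize}

The paper \cite{BC} treats two buses on a homogeneous line with $S=1$ and
\begin{equation}\tag{A}\label{A}
d_1=1,\qquad d_2=2,\qquad d_n\le d_{n+1}\le d_n+1 .
\end{equation}
It is proved there that $\P(N_2<\infty)=1$ if $d_n=d\wedge n$ with $\alpha d<1$ or if $d_n\to\infty$, and that $\P(N_2<\infty)<1$ if $d_n=d\wedge n$ with $\alpha d>1$. (In the notation of \cite{BC}, $\varrho(d-2)-1$ has the sign of $\alpha d-1$.) The critical case $\alpha d=1$ is left open.

\subsection{Main results}
Write $H_n=H_n^{(1)}$, $h_n=\E H_n$ and $\sigma_n^2=\Var H_n$. For $i\ge1$, define $g(i,n)=0$ for $n<i$, $g(i,i)=1$, and
\begin{equation}\label{eq:g}
g(i,n)-g(i,n-1)=\alpha_n\big(g(i,n)-g(i,n-d_n)\big)\qquad(n>i).
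\end{equation}
This is the mean delay at station $n$ caused by a unit delay at station $i$. We shall see that
\begin{equation}\label{eq:moments}
h_n=\sum_{i=1}^n\frac{\tau_i\,g(i,n)}{1-\alpha_i},\qquad
\sigma_n^2=\E(S^2)\sum_{i=1}^n\frac{\alpha_i(h_i-h_{i-d_i})}{(1-\alpha_i)^2}\,g(i,n)^2 .
\end{equation}
A station $i\ge1$ is a \emph{cut} if $\ell_j\ge i$ for all $j>i$, so that a delay at $i$ brings no extra customer later. If there is a last cut, let $r$ be the station following it. Otherwise, for instance under \eqref{A}, let $r=1$. Set
\[u_n=g(r,n).\]
The results depend on two deterministic conditions, as $n\to\infty$:
\begin{align}
\sigma_n&=O(u_n),\tag{V}\label{V}\\
h_n-h_{n-d_n}&=O(1+u_{n-d_n}).\tag{W}\label{W}
\end{align}
They say that an early delay is amplified enough to match, respectively, the later fluctuations and the time during which customers gather at a station.

\begin{theorem}\label{thm:one}
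Assume $\E S^2<\infty$. Below, $a_n$ and $s_n>0$ are arbitrary deterministic sequences.

\noindent$(i)$ If \eqref{V} holds, then $(H_n-h_n)/u_n$ converges a.s.\ and in $L^2$ to a non-constant random variable. Otherwise, any finite limit in probability of $(H_n-a_n)/s_n$ is constant.

\noindent$(ii)$ If $h_n=O(u_n)$, then \eqref{V} holds and $H_n/u_n$ converges a.s.\ and in $L^2$ to a non-constant, a.s.\ positive random variable. Otherwise, any finite limit in probability of $H_n/s_n$ is constant.
\end{theorem}

Part $(ii)$ gives the exact range of validity of the Kesten--Stigum behavior found in \cite{BC}. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume $\E S^2<\infty$. If \eqref{V} and \eqref{W} both hold, the line is separating. Otherwise it is coalescent.
\end{theorem}

For many disciplines the criterion involves means only.

\begin{corollary}\label{cor:mean}
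Assume $\E S^2<\infty$ and $\sup\tau_n<\infty$. Assume also that $\sup d_n<\infty$, or that $d_{n+1}\le d_n+1$ for all $n$. Then the line is separating if $h_n=O(1+u_{n-d_n})$, and coalescent otherwise.
\end{corollary}

The next statement requires no moment of $S$ beyond the mean and no monotonicity of the discipline.

\begin{theorem}\label{thm:hom}
Consider a homogeneous line.

\noindent$(i)$ If $\alpha d_n\le1$ for all large $n$, it is coalescent.

\noindent$(ii)$ If $\alpha d_n>1$ for all large $n$, it is separating when $\sup d_n<\infty$ and coalescent when $\sup d_n=\infty$.

\noindent In particular, under \eqref{A} the line is separating if $1<\alpha\sup d_n<\infty$, and coalescent in all other cases, the critical one included.
\end{theorem}

Appendix \ref{app:ex} applies Theorem \ref{thm:main} to i.i.d.\ disciplines and to a threshold inside the critical window. It also exhibits a regime which does not exist under \eqref{A}. There the discipline is unbounded, $H_n$ is a.s.\ equivalent to a deterministic sequence of order $n^{3/2}$, and yet the line is separating.

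\subsection{Aging branching processes}
Let $\Theta_n$ be a busy period of the M/G/1 queue with arrival rate $\alpha_n$ and service time $S$. Let $B_1,B_2,\dots$ be independent compound Poisson processes, where $B_n$ has L\'evy measure $\nu_n=\alpha_n\P(\Theta_n\in\cdot)$. Then $B_n(t)$ is distributed as the stop of a bus at station $n$ when customers have gathered during a time $t$. The aging branching process without immigration started at $i\geq1$ is
\[
\zeta_n=0\ \ (n<i),\qquad\zeta_i=1,\qquad \zeta_n=B_n\Big(\sum_{n-d_n<j<n}\zeta_j\Big)\ \ (n>i).
\]
Thus the mass which reproduces in generation $n$ is the mass of age less than $d_n$. We say that there is \emph{survival} if $\P(\zeta_n>0\text{ infinitely often})>0$ for some $i$.

\begin{theorem}\label{thm:surv}
Assume $\sup d_n<\infty$ and $\sup\tau_n<\infty$, and allow $\E S^2=\infty$. The line is separating if there is survival, and coalescent otherwise.
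\end{theorem}

The mean criterion of Corollary \ref{cor:mean}, in contrast, fails for every law of $S$ with infinite variance (Example \ref{ex:heavy}). For such laws we have no criterion outside the cases of Theorems \ref{thm:hom} and \ref{thm:surv}.

\subsection{Connection with earlier work and discussion}
The amplification of bus delays goes back to the deterministic model of Newell and Potts \cite{NP}. For the link between polling systems and multitype branching processes, see Resing \cite{Res}. We take three ideas from \cite{BC}: the aging branching structure, the comparison of a follower with an independent bus, and the creation of a large early gap to prove non-coalescence. We know of no later improvement of the coalescence theorem of \cite{BC}.

The branching side has been studied much more. Under second moment conditions, survival in varying environment is characterized by the convergence of a series: see Agresti \cite{Agr} and Kersting \cite{Ker} for one type, and Dolgopyat, Hebbar, Koralov and Perlman \cite{DHKP} for finitely many types. The condition $h_n=O(u_n)$ is the counterpart of their criterion (see Lemma \ref{lem:v}). Kesten--Stigum theorems with infinitely many types in a constant environment are proved in \cite{AD,BBC}. These works concern a single population. Iyer \cite{Iy1} studies when one of several independent processes with independent increments takes the lead for ever. Here the increments are dependent and the competitors interact.

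Martingales built on space-time harmonic functions are classical \cite{BCN}. To pass from such a martingale to the population one usually proves ergodicity of the mean semigroup, as \cite{BC} does by a Doeblin condition. We use instead a minimum principle (Lemmas \ref{lem:M} and \ref{lem:v}), which holds for every discipline. Without a second moment we use exponential martingales in the manner of Heyde \cite{Hey}. They are obtained by diagonal extraction, as in Iyer \cite{Iy2} for one type. Since several growth rates may coexist \cite{MS}, we let the martingale depend on the bus.

\subsection{Organization of the paper}
Section \ref{sec:br} studies the branching process, and Section \ref{sec:link} relates it to the buses. Section \ref{sec:bus} proves the results stated above. The appendices contain the examples and the facts on M/G/1 queues that we need. The letters $c,C$ denote positive constants which may change from line to line.

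\section{Aging branching process with an arbitrary discipline}\label{sec:br}

Write $i\to j$ when $\ell_j<i<j$. The cuts are the stations $i\ge1$ with no outgoing arrow. We shall often use that
\begin{equation}\label{eq:arrow}
i\to j\ \text{ and }\ i\le p<j\quad\Longrightarrow\quad p\to j .
\end{equation}
Put
\[
m_n=\frac{\alpha_n}{1-\alpha_n},\quad b_n=(1+m_n)\tau_n,\quad\kappa_n=\frac{\alpha_n\E S^2}{(1-\alpha_n)^3},\quad\Phi_n(\theta)=\int(1-e^{-\theta y})\,\nu_n(dy),
\]
and $m_-=\inf m_n>0$, $m_+=\sup m_n<\infty$. By Appendix \ref{app:q}, $B_n(t)$ has mean $m_nt$, variance $\kappa_nt$ and Laplace transform $e^{-t\Phi_n(\theta)}$. The process with immigration is
\begin{equation}\label{eq:X}
X_n=\tau_n+B_n(L_n),\qquad L_n=\tau_n+\sum_{i:\,i\to n}X_i,\qquad H_n=X_1+\dots+X_n .
\end{equation}
Proposition \ref{prop:link} will justify the notation $H_n$. We set $\FF_n=\sigma(B_1,\dots,B_n)$, $x_n=\E X_n$ and $w_n=\E L_n$. Then $x_n=\tau_n+m_nw_n$ and $h_n-h_{\ell_n}=(1+m_n)w_n$. An independent copy of $H$ is denoted by $H'$.

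The process \emph{restarted at} $p$ has $X^{[p]}_n=0$ for $n\le p$ and follows \eqref{eq:X} for $n>p$, with the same $B_n$. It is independent of $\FF_p$, and $X_n^{[p]}\le X_n$ by induction.

\subsection{Mean estimates}
Give the path $i=i_0\to i_1\to\dots\to i_s=n$ the weight $m_{i_1}\cdots m_{i_s}$. Let $\gamma(i,n)$ be the total weight of the paths from $i$ to $n$, with $\gamma(i,i)=1$. For a real sequence $f=(f_n)_{n\ge0}$ let
\[\DD f_n=f_n-f_{n-1}-m_n(f_{n-1}-f_{\ell_n}).\]
By induction, $f_n-f_{n-1}=\sum_{i\le n}\gamma(i,n)\DD f_i$. Definition \eqref{eq:g} means that $\DD g(i,\cdot)$ is the indicator of $\{i\}$, so $g(i,n)=\sum_{j\le n}\gamma(i,j)$. Moreover $\DD H_n=b_n+\xi_n$, where the $\xi_n=B_n(L_n)-m_nL_n$ are martingale differences with conditional variance $\kappa_nL_n$. Hence
\begin{equation}\label{eq:rep}
X_n=\sum_{i\le n}\gamma(i,n)(b_i+\xi_i),\qquad H_n=\sum_{i\le n}g(i,n)(b_i+\xi_i).
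\end{equation}
This proves \eqref{eq:moments} and shows that $\sigma_n^2=\sum_i\kappa_iw_ig(i,n)^2\ge cn$.

\begin{lemma}\label{lem:path}
$(i)$ For $1\le i\le p\le n$ we have $g(i,p)\le(1+m_+)^{p-i}$, $x_p\gamma(p,n)\le x_n$ and
\[\gamma(i,p)\,g(p,n)\le g(i,n)\le g(i,p)\,g(p,n).\]
$(ii)$ For fixed $i$ and $p$, $g(i,n)=O(u_n)$ and $\E|H_n-H_n^{[p]}|=O(u_n)$.
\end{lemma}

\begin{proof}
$(i)$ A path from $i$ which stays in $[i,p]$ is determined by a subset of $(i,p]$, which gives the first bound. Keeping only the paths through $p$ gives $\gamma(i,p)\gamma(p,n)\le\gamma(i,n)$. Summation yields the second bound and the left inequality. For the right one, split a path from $i$ at its last vertex $\le p$. By \eqref{eq:arrow}, the second piece remains a path, with the same weight, when its first vertex is replaced by $p$.

$(ii)$ By \eqref{eq:arrow}, no path starting at or before a cut goes beyond it. If there are infinitely many cuts, $g(i,\cdot)$ is therefore bounded, while $u_n\ge1$ for $n\geq1$. Otherwise every station $\ge r$ has an outgoing arrow, so $\gamma(r,j)>0$ for some $j\ge i$. Then $(i)$ gives $g(i,n)\le g(i,j)u_n/\gamma(r,j)$ for $n\ge j$. Finally, $H_n-H^{[p]}_n\geq 0$ has mean $\sum_{i\le p}b_ig(i,n)$.
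\end{proof}

Consider weights $\omega_j\ge0$ such that $\theta_n=\sum_{j:\,n\to j}\omega_j$ is finite for every $n$, and define
\[\MM_nf=\sum_{j:\,n\to j}\omega_j\,(f_n-f_{\ell_j})\qquad(n\ge0).\]

\begin{lemma}\label{lem:M}
We have $\MM_0f=0$ and, for $n\ge1$:

\noindent$(i)$ $\MM_nf-\MM_{n-1}f=\theta_n(f_n-f_{n-1})-\omega_n(f_{n-1}-f_{\ell_n})$.

\noindent$(ii)$ $\MM_nf\le\theta_n\big(f_n-\min_{i<n}f_i\big)$.

\noindent$(iii)$ If $f$ is non-decreasing, then $\MM_nf\ge\theta_n(f_n-f_{n-1})$ and $\MM_{n-1}f\ge\omega_n(f_{n-1}-f_{\ell_n})$.
\end{lemma}

\begin{proof}
Let $R=\sum_{j:\,n\to j}\omega_j(f_{n-1}-f_{\ell_j})$. Then $\MM_nf=\theta_n(f_n-f_{n-1})+R$. Since the terms with $\ell_j=n-1$ vanish, we also have $\MM_{n-1}f=\omega_n(f_{n-1}-f_{\ell_n})+R$. This gives $(i)$ and $(iii)$. Part $(ii)$ holds because $\ell_j<n$ whenever $n\to j$.
\end{proof}

\begin{lemma}\label{lem:v}
Assume $u_n\to\infty$. The limits $v_i=\lim_ng(i,n)/u_n$ exist and satisfy
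\[v_i=\sum_{j:\,i\to j}m_jv_j,\qquad v_r=1,\qquad v_i\ge1/u_i\quad(i\ge r).\]
With the weights $\omega_j=m_jv_j$, every sequence $f$ satisfies $\MM_nf=\sum_{i\le n}v_i\,\DD f_i$ and
\begin{equation}\label{eq:hop}
\liminf_n\MM_nf\le\liminf_n\frac{f_n}{u_n}\le\limsup_n\frac{f_n}{u_n}\le\limsup_n\MM_nf .
\end{equation}
In particular $h_n/u_n\to\beta:=\sum_ib_iv_i\in(0,\infty]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:path}, finite limits $v_i$ exist along a common subsequence, with $v_r=1$ and $u_iv_i\ge1$ for $i\ge r$. We want to divide by $u_n$ and pass to the limit in
\[g(i,n)=1+\sum_{j:\,i\to j}m_jg(j,n)\qquad(n\ge i).\]
This needs an argument only if $i$ has infinitely many successors $j_1<j_2<\cdots$. Put $T_s=\sum_{t>s}m_{j_t}g(j_t,n)$. By \eqref{eq:arrow} we have $g(j_s,n)\ge T_s$, hence $T_{s-1}\ge(1+m_-)T_s$. So $T_s\le(1+m_-)^{-s}g(i,n)$, and the tails are uniformly small. Thus $\theta_i=v_i$, and Lemma \ref{lem:M}$(i)$ gives the formula for $\MM_nf$.

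In particular $\MM_nu=1$ for $n\ge r$. If $a<\liminf\MM_nf$, then $\MM_n(f-au)\ge0$ for large $n$. By Lemma \ref{lem:M}$(ii)$, the sequence $f-au$ eventually reaches no new minimum. It is therefore bounded below, and $\liminf f_n/u_n\ge a$. The same argument for $-f$ completes the proof of \eqref{eq:hop}. Taking $f=g(i,\cdot)$ shows that $g(i,n)/u_n\to v_i$ along the whole sequence. Taking $f=h$ gives the last claim.
\end{proof}

\subsection{The process with immigration}
In this subsection $\E S^2<\infty$, so that $c\le\kappa_n\le C$.

\begin{proposition}\label{prop:conv}
$(i)$ Condition \eqref{V} holds if and only if $u_n\to\infty$ and $\Sigma:=\sum_i\kappa_iw_iv_i^2<\infty$. In that case $(H_n-h_n)/u_n$ converges a.s.\ and in $L^2$ to $W=\sum_iv_i\xi_i$, whose variance is $\Sigma>0$.

\noindent$(ii)$ If $h_n=O(u_n)$, then \eqref{V} holds and $\beta+W>0$ a.s.
\end{proposition}

\begin{proof}
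$(i)$ Under \eqref{V}, $u_n\to\infty$ because $\sigma_n^2\ge cn$, and $\Sigma<\infty$ by Fatou's lemma. Conversely, assume these two properties. The martingale $\MM_n(H-h)=\sum_{i\le n}v_i\xi_i$ converges a.s.\ and in $L^2$ to $W$. By \eqref{eq:hop}, $(H_n-h_n)/u_n\to W$ a.s. Minkowski's inequality applied to
\[v_n(H_n-h_n)=\MM_n(H-h)+\sum_{j:\,n\to j}m_jv_j(H_{\ell_j}-h_{\ell_j})\]
gives $\MM_n\sigma\le\sqrt\Sigma$. By \eqref{eq:hop} again, $\limsup\sigma_n/u_n\le\|W\|_2$. This yields \eqref{V} and, together with the a.s.\ convergence, the convergence in $L^2$.

$(ii)$ Here $u_n\to\infty$ and $\beta<\infty$. Let $M_n=\MM_nH=\sum_{i\le n}v_i(b_i+\xi_i)\ge0$ and $\beta_p=\sum_{i>p}b_iv_i>0$. Lemma \ref{lem:M}$(iii)$ gives $m_nv_nL_n\le M_{n-1}+b_nv_n$. Therefore
\[\sum_{n>p}\kappa_nv_n^2\,\E(L_n\mid\FF_p)\le C\sum_{n>p}v_n(M_p+\beta_p)\le C(M_p+\beta_p)^2,\]
with $C$ independent of $p$. For $p=0$ this gives $\Sigma<\infty$. In general the left side is the conditional variance of $M_\infty=\beta+W$, whose conditional mean is $M_p+\beta_p$. So $\P(M_\infty>0\mid\FF_p)\ge1/(1+C)$ for all $p$, and L\'evy's zero-one law concludes.
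\end{proof}

When \eqref{V} fails, we need to know that $\sigma_n$ is the true order of the fluctuations.

\begin{lemma}\label{lem:anti}
There is $c_0>0$ such that $\P(H'_n-H_n\le-c_0\sigma_n)\ge c_0$ for all $n\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:rep}, the bound $w_i\le x_i/m_-$ and Lemma \ref{lem:path}$(i)$,
\[\Var X_n\le C\sum_i\gamma(i,n)^2x_i\le Cx_n\sum_i\gamma(i,n)\le Cx_n^2 .\]
Hence $\|L_n\|_2\le Cw_n$, and H\"older's inequality gives $\E\sqrt{L_n}\ge w_n^{3/2}/\|L_n\|_2\ge c\sqrt{w_n}$. By Lemma \ref{lem:q}$(i)$, $\E|\xi_n|\ge c\sqrt{w_n}$.

Burkholder's inequality \cite{Bur} states that $\|\sum\eta_i\|_{3/2}^2\ge c\|\sum\eta_i^2\|_{3/4}$ for martingale differences $\eta_i$, with a universal $c$. Combining it with the reverse Minkowski inequality in $L^{3/4}$, we get
\[\|H_n-h_n\|_{3/2}^2\ge c\sum_ig(i,n)^2\|\xi_i\|_{3/2}^2\ge c\,\sigma_n^2 .\]
The symmetric variable $Q=(H_n'-H_n)/\sigma_n$ has $\E Q^2=2$, and $\E|Q|^{3/2}\ge c$ by Jensen's inequality. It remains to take $\eps$ small in $\E|Q|^{3/2}\le\eps^{3/2}+2^{3/4}\P(|Q|>\eps)^{1/4}$.
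\end{proof}

\begin{proposition}\label{prop:osc}
If \eqref{V} fails, then $\inf_n(H_n'-H_n)=-\infty$ a.s.
\end{proposition}

\begin{proof}
Let $n\to\infty$ along a subsequence on which $u_n=o(\sigma_n)$. Fix $p$ and an event $A$ determined by the first $p$ steps of $H$ and $H'$. By Lemma \ref{lem:path}$(ii)$, restarting both processes at $p$ changes $(H_n'-H_n)/\sigma_n$ by a term tending to $0$ in $L^1$. The restarted processes are independent of $A$, so Lemma \ref{lem:anti} gives
\[\liminf\P\big(A,\ H'_n-H_n\le-c_0\sigma_n/2\big)\ge c_0\P(A).\]
Since $\sigma_n\to\infty$, the event $E=\{\inf(H'_n-H_n)=-\infty\}$ satisfies $\P(A\cap E)\ge c_0\P(A)$ for all such $A$. By L\'evy's zero-one law, $\P(E)=1$.
\end{proof}

\subsection{Survival and growth without a second moment}
We now allow $\E S^2=\infty$. A \emph{solution} is a sequence of numbers $\theta_i\in[0,\infty)$ such that
\begin{equation}\label{eq:sol}
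\theta_i=\sum_{j:\,i\to j}\Phi_j(\theta_j)\qquad(i\ge1).
\end{equation}
The function $\Phi_j$ is increasing and concave, with $\Phi_j(\theta)\le m_j\theta$ and $\Phi_j(\infty)=\alpha_j$. By \eqref{eq:arrow}, every solution satisfies
\begin{equation}\label{eq:har}
\theta_i\le\Phi_{i+1}(\theta_{i+1})+\theta_{i+1}\le(1+m_+)\theta_{i+1}.
\end{equation}

\begin{lemma}\label{lem:surv}
Assume $D=\sup d_n<\infty$.

\noindent$(i)$ There is survival if and only if there is a non-zero solution.

\noindent$(ii)$ If there is no survival, then $\inf_n(H'_n-H_n)=-\infty$ a.s.

\noindent$(iii)$ If there is survival, then for some $i_0$ there are solutions which are positive on $[i_0,\infty)$ and have arbitrarily small sum.
\end{lemma}

\begin{proof}
$(i)$ Set $q_j^{(n)}=\infty$ for $j>n$, and define $q_i^{(n)}$ for $i\le n$ backwards by \eqref{eq:sol}. These sequences decrease in $n$ to a solution $q\le D$, which dominates every solution. Let $\zeta\geq0$ be an adapted process such that, for $j>p$, the law of $\zeta_j$ given $\FF_{j-1}$ is that of $B_j(\sum_{i\to j}\zeta_i)$. Backward induction on $p\le n$ gives
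\begin{equation}\label{eq:ext}
\P(\zeta_j=0\ \text{for all }j>n\mid\FF_p)=\exp\Big(-\sum_{i\le p}\zeta_i\sum_{j>p:\,i\to j}\Phi_j(q^{(n)}_j)\Big).
\end{equation}
So the process started at $i$ dies out with probability $e^{-q_i}$, which proves $(i)$.

$(ii)$ Here $q\equiv0$. Applying \eqref{eq:ext} to $\zeta=X-X^{[p]}$ shows that $H-H^{[p]}$ is a.s.\ bounded, for every $p$. Hence $\{\inf(H'_n-H_n)=-\infty\}$ and $\{\sup(H'_n-H_n)=+\infty\}$ are tail events, up to null sets. By symmetry they have the same probability, which is $0$ or $1$. Given $H'$ and $\FF_{n-1}$, the variable $H_n$ is the sum of $B_n(\tau_-)$ and an independent term. By Lemma \ref{lem:q}$(ii)$, for each $M$ the conditional probability of $|H_n'-H_n|>M$ is bounded away from $0$. So $H'-H$ is a.s.\ unbounded, and both events have probability $1$.

$(iii)$ Choose $i_0$ with $q_{i_0}>0$, and $\eps\in(0,1/2]$. For $n>i_0$ and $s\in[0,1]$, put $\theta_j=sq_j$ for $j>n$ and solve \eqref{eq:sol} backwards for $i\le n$. The result is $0$ for $s=0$ and $q$ for $s=1$, so some $s$ gives $\theta_{i_0}=\eps q_{i_0}$. A diagonal extraction as $n\to\infty$ yields a solution $\theta\le q$ with $\theta_{i_0}=\eps q_{i_0}$. It is positive on $[i_0,\infty)$ by \eqref{eq:har}.

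When $q_j>0$, write $\varrho_j=\theta_j/q_j$. Lemma \ref{lem:q}$(iii)$ gives $\Phi_j(\theta_j)\ge\varrho_j\Phi_j(q_j)+c\,\theta_j(q_j-\theta_j)$. If $q_i>0$, then \eqref{eq:sol} for $\theta$ and $q$ shows that $i$ has a successor $j$ with $q_j>0$ and
\[\varrho_i\ge\frac{\Phi_j(\theta_j)}{\Phi_j(q_j)}\ge\varrho_j+c\,\theta_j(1-\varrho_j).\]
Iterating, we get an infinite path $i_0\to i_1\to\cdots$ along which $\varrho\le\eps\le1/2$ and $\sum_{s\geq0}\theta_{i_s}\le C\eps$. Its steps are shorter than $D$, so \eqref{eq:har} gives $\sum_i\theta_i\le C\eps$, with $C$ independent of $\eps$.
\end{proof}

\begin{lemma}\label{lem:super}
Consider a homogeneous line with $\alpha d_n>1$ for $n\ge n_0$. There are $\rho>1$ and $C_0\ge1$ such that, for every small $\eps>0$, some solution satisfies $\sum_i\theta_i=\eps$ and
\begin{equation}\label{eq:geo}
0<\theta_j\le C_0\,\rho^{i-j}\theta_i\qquad(n_0\le i\le j).
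\end{equation}
For such a solution, $\liminf_n\theta_nH_n>0$ a.s.
\end{lemma}

\begin{proof}
We drop the index from $m_n$ and $\Phi_n$. With $d=\lfloor1/\alpha\rfloor+1$ we have $m(d-1)>1$. Choose $m_*<m$ with $m_*(d-1)>1$, and define $\rho>1$ by $m_*\sum_{s=1}^{d-1}\rho^{-s}=1$. Let $\eps$ be so small that $\Phi(\theta)\ge m_*\theta$ on $[0,\eps]$.

Put $\theta_j^{(n)}=0$ for $j>n$ and $\theta_i^{(n)}=t_n+\sum_{i\to j}\Phi(\theta^{(n)}_j)$ for $i\le n$. By continuity we can choose $t_n\in(0,\eps/n]$ such that $\sum_i\theta_i^{(n)}=\eps$. For $i\ge n_0$ we have $\theta_i^{(n)}\ge m_*\sum_{s=1}^{d-1}\theta^{(n)}_{i+s}$. This implies $\theta_i^{(n)}\ge m_*^{j-i}\theta_j^{(n)}$, hence the upper bound in \eqref{eq:geo} for $\theta^{(n)}$ when $j-i<d-1$. Backward induction on $i$ extends the bound to all $n_0\le i\le j$. By dominated convergence, a subsequential limit $\theta$ is a solution with sum $\eps$ which satisfies the same bound. It is eventually positive by \eqref{eq:har}, hence positive on $[n_0,\infty)$.

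For the last claim, we construct a bounded multiple of $\theta$ which has a fixed size at a remote station $p$. The function $\psi(\theta)=\log(\Phi(\theta)/\theta)$ decreases from $\psi(0+)=\log m$. Fix $\delta>0$ with $\psi(0+)-\psi(C_0\delta)\le\frac13\log\rho$. Let $p\ge n_0$ be so large that $\lambda:=\delta/\theta_p\ge C_0\rho$. Define $\lambda_p=\lambda$ and, for $j>p$,
\[\log\frac{\lambda_j}{\lambda_{j-1}}=\psi(\theta_j)-\psi\big(\min(\lambda^2\theta_j,C_0\delta)\big)\in\Big[0,\frac{\log\rho}3\Big].\]
By \eqref{eq:geo}, each point lies in at most $\log(\rho C_0\lambda^2)/\log\rho\le3\log\lambda/\log\rho$ of the intervals $[\theta_j,\lambda^2\theta_j]$, $j>p$. So these increments add up to at most $\log\lambda$, and $\lambda_j\le\lambda^2$. Also $\lambda_j\theta_j\le\lambda\rho^{j-p}\theta_j\le C_0\delta$. As $\psi$ decreases, the definition of $\lambda_j$ now gives
\[\Phi(\lambda_j\theta_j)\ge\lambda_{j-1}\Phi(\theta_j)\qquad(j>p).\]

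Use Lemma \ref{lem:M} with the weights $\omega_j=\Phi(\lambda_j\theta_j)$ for $j>p$ and $\omega_j=0$ for $j\le p$. By the last inequality and concavity, $\lambda_n\theta_n\le\sum_{n\to j}\omega_j\le\lambda^2\theta_n$ for $n\ge p$. Thus $\MM_pH\ge\delta\tau$ and, for $n>p$,
\[0\le \MM_nH\le\lambda^2\theta_nH_n,\qquad\MM_nH-\MM_{n-1}H\ge\lambda_n\theta_nB_n(L_n)-\Phi(\lambda_n\theta_n)L_n .\]
So $(e^{-\MM_nH})_{n\ge p}$ is a supermartingale, and its limit equals $1$ on the event $E=\{\liminf\theta_nH_n=0\}$. Therefore $\P(E\mid\FF_p)\le e^{-\delta\tau}$ for all large $p$, and $\P(E)=0$ by L\'evy's zero-one law.
\end{proof}

\section{From the motion of the buses to aging branching processes}\label{sec:link}

Let $(B_n^{(k)})_{n\geq1}$, $k\ge1$, be independent copies of $(B_n)_{n\ge1}$, with $B_n^{(1)}=B_n$.

\begin{proposition}\label{prop:link}
The departure times have the same joint law as the solution of $H_0^{(k)}=\mu_k$ and
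\begin{align*}
L_n^{(k)}&=\big(H^{(k)}_{n-1}+\tau_n-\max(H_{\ell_n}^{(k)},H_n^{(k-1)})\big)^+,\\
H_n^{(k)}&=H_n^{(k-1)}\vee\big(H_{n-1}^{(k)}+\tau_n+B_n^{(k)}(L_n^{(k)})\big).
\end{align*}
In particular the first bus follows \eqref{eq:X}.
\end{proposition}

\begin{proof}
Condition on the arrivals at stations $1,\dots,n-1$. Then $H_n^{(1)}\le\dots\le H_n^{(k-1)}\le s:=H_{\ell_n}^{(k)}\vee H_n^{(k-1)}$ are stopping times for the marked Poisson process of station $n$. By the strong Markov property, the arrivals after $s$ form a fresh process. If $L_n^{(k)}=0$, bus $k$ has caught up. Otherwise it arrives at time $s+L_n^{(k)}$ and finds a Poisson number of customers, with mean $\alpha_nL_n^{(k)}$. The length of the stop does not depend on the order of service, so it is the sum of the independent busy periods started by these customers.
\end{proof}

We use this construction from now on. When a bus $k\geq1$ is fixed, we write
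\[G=H^{(k)},\qquad Y=H^{(k-1)},\qquad\Lambda_n=(Y_n-G_{\ell_n})^+ .\]
Here $\Lambda_n$ is the gathering time that bus $k$ loses to its predecessor. Let $\GG_n$ be generated by $B_1^{(k)},\dots,B_n^{(k)}$ and by all the processes of the buses $1,\dots,k-1$. Then $Y$ is $\GG_0$-measurable and $L^{(k)}_n$ is $\GG_{n-1}$-measurable. Also $L_n^{(k)}=0$ if and only if $n\ge N_k$.

\begin{lemma}\label{lem:comp}
$(i)$ If $\inf_n(H'_n-H_n)=-\infty$ a.s., the line is coalescent.

\noindent$(ii)$ Let $p\geq0$ and let $\lambda\ge1$ be $\GG_p$-measurable. On the event that $G_i-G_{i-1}\le\lambda x_i$ for $1\le i\le p$, we have $\E(L_n^{(k)}\mid\GG_p)\le\lambda w_n$ for all $n>p$.

\noindent$(iii)$ For weights as in Lemma \ref{lem:M}, put $\chi_n=\theta_nB_n^{(k)}(L_n^{(k)})-\omega_nL_n^{(k)}$. Then
\begin{equation}\label{eq:key}
\MM_nG-\MM_{n-1}G\ge\tau_n(\theta_n+\omega_n)+\chi_n-\omega_n\Lambda_n
\end{equation}
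for all $n\geq1$, with equality if $n<N_k$.
\end{lemma}

\begin{proof}
The stopped increments $\bar X_n=(G_n-G_{n-1})\mathbf 1_{n<N_k}$ satisfy
\[\bar X_n\le\tau_n+B_n^{(k)}(L_n^{(k)}),\qquad L_n^{(k)}\le\tau_n+\sum_{i:\,i\to n}\bar X_i .\]
Taking conditional expectations gives $(ii)$ by induction. For $k\ge2$, let $H'$ solve \eqref{eq:X} with the processes $B_n^{(k)}$; it is independent of $H$. By induction $\bar X_n\le H'_n-H'_{n-1}$. On $\{N_k=\infty\}$ we thus have $H_n\le G_n\le\mu_k+H_n'$ for all $n$, which proves $(i)$. Finally,
\[G_n-G_{n-1}\ge\tau_n+B_n^{(k)}(L_n^{(k)}),\qquad G_{n-1}-G_{\ell_n}\le L_n^{(k)}-\tau_n+\Lambda_n,\]
with equalities if $n<N_k$. Lemma \ref{lem:M}$(i)$ gives $(iii)$.
\end{proof}

\section{Queueing system for a bus line}\label{sec:bus}

\subsection{The motion of a single bus}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The convergence statements follow from Proposition \ref{prop:conv} and $h_n/u_n\to\beta$.

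Suppose that \eqref{V} fails and that $(H_n-a_n)/s_n\to Q$ in probability. Then $(H_n'-H_n)/s_n$ is tight, so $\sigma_n=O(s_n)$ by Lemma \ref{lem:anti}. Along a subsequence on which $u_n=o(\sigma_n)$, Lemma \ref{lem:path}$(ii)$ gives $(H_n^{[p]}-a_n)/s_n\to Q$ for every $p$. By Kolmogorov's zero-one law, $Q$ is constant.

It remains to treat $(ii)$ when \eqref{V} holds and $\beta=\infty$. Then $H_n/h_n\to1$ a.s. A limit of $H_n/s_n$ is therefore also a limit of $h_n/s_n$, and is constant.
\end{proof}

\subsection{Coalescence criterion with finite variance}\label{sec:coal}
If \eqref{V} fails, the line is coalescent by Proposition \ref{prop:osc} and Lemma \ref{lem:comp}$(i)$. To prove Theorem \ref{thm:main} we may thus assume \eqref{V}. We use the weights $\omega_j=m_jv_j$. In \eqref{eq:key} we then have $\tau_n(\theta_n+\omega_n)=\MM_nh-\MM_{n-1}h$, and the $\chi_n$ are $(\GG_n)$-martingale differences with conditional variance $\kappa_nv_n^2L_n^{(k)}$.

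\begin{lemma}\label{lem:free}
Let $k\ge1$. Almost surely on $\{N_k=\infty\}$, the sequences $\MM_n(G-h)$ and $(G_n-h_n)/u_n$ have a finite limit, and $\Lambda_n=o(u_n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:comp}$(ii)$ with $p=0$, we have $\sum\E\chi_n^2\le\Sigma$, so $\sum\chi_n$ converges a.s. On $\{N_k=\infty\}$,
\[\MM_n(G-h)=\sum_{i\le n}\chi_i-\sum_{i\le n}m_iv_i\Lambda_i\]
has a limit in $[-\infty,\infty)$. By \eqref{eq:hop} this is also the limit of $(G_n-h_n)/u_n$. Since $G\ge H$, it is at least $W$. Hence $\sum m_iv_i\Lambda_i<\infty$, and we conclude with $v_n\ge1/u_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: necessity of \eqref{W}]
Suppose $\P(N_k=\infty)>0$ for some $k\ge2$. Fix an outcome in this event for which the conclusions of Lemma \ref{lem:free} and Proposition \ref{prop:conv} hold. In particular $\beta+W>0$, trivially so if $\beta=\infty$. Since $H_n\le Y_n\le G_{\ell_n}+\Lambda_n$,
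\begin{equation}\label{eq:win}
H_n-H_{\ell_n}\le(G_{\ell_n}-H_{\ell_n})+\Lambda_n=O(1+u_{\ell_n})+o(u_n).
\end{equation}
Suppose that $1+u_{\ell_n}=o(u_n)$ along a subsequence. Along it, $H_{\ell_n}-h_{\ell_n}=o(u_n)$, and $g(i,\ell_n)=o(u_n)$ for each $i$. By Fatou's lemma,
\[\liminf\frac{H_n-H_{\ell_n}}{u_n}=W+\liminf\sum_ib_i\frac{g(i,n)-g(i,\ell_n)}{u_n}\ge W+\beta>0,\]
which contradicts \eqref{eq:win}. So $u_n=O(1+u_{\ell_n})$. Now \eqref{eq:win} gives $h_n-h_{\ell_n}=H_n-H_{\ell_n}+O(u_n)=O(1+u_{\ell_n})$, which is \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: sufficiency]
Assume \eqref{V} and \eqref{W}. As $h_n\to\infty$, \eqref{W} forces $\ell_n\to\infty$. As $h_n-h_{\ell_n}\ge b_r(u_n-u_{\ell_n})$, it also gives $u_n=O(1+u_{\ell_n})$.

Fix $K$ and put $p_k=r+K-k$. Let $E_k$ be the event that $N_1=\dots=N_k=\infty$ and that bus $k$ spends no time at the stations $1\le n<p_k$. Clearly $\P(E_1)>0$. Let $2\le k\le K$ and $p=p_k$. It is enough to show that $\P(E_k\mid\GG_0)>0$ a.s.\ on $E_{k-1}$. We therefore fix the trajectory $Y$ of the predecessor, on $E_{k-1}$.

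By Lemma \ref{lem:free} for bus $k-1$, the number $\Gamma_0=\sup_n|\MM_n(Y-h)|$ is finite and $Y_n-Y_{\ell_n}=O(1+u_{\ell_n})$. Since $1\le u_i\le u_p\,g(p,i)$ for $i\ge p$, there is $\Gamma_1<\infty$ such that
\[Y_n-Y_{\ell_n}\le\Gamma_1\,g(p,\ell_n)\qquad\text{whenever }\ell_n\ge p.\]
Let also $\Gamma_2=\sum_{n:\,\ell_n<p}\omega_nY_n$, which is a finite sum.

Let $A_z$ be the event that bus $k$ spends no time at the stations $1\le n<p$ and spends a time $Z\ge z$ at station $p$. The predecessor does not stop up to and including $p$. So $L_p^{(k)}>0$, and $A_z$ has positive probability for every $z$, by Lemma \ref{lem:q}$(ii)$. On $A_z$, the gap $\Delta=G-Y$ equals $\delta=\mu_k-\mu_{k-1}$ before $p$, and $\Delta_p=\delta+Z$. Thus $\MM_p\Delta=v_pZ$.

Lemma \ref{lem:comp}$(ii)$ with $\lambda=1+Z/\tau_p$ and Doob's inequality give, on $A_z$,
\[\P\Big(\inf_{n}\sum_{p<i\le n}\chi_i<-\frac{v_pZ}4\ \Big|\ \GG_p\Big)\le\frac{16\,(1+Z/\tau_p)\,\Sigma}{v_p^2Z^2}.\]
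Choose $z$ so large that this is at most $1/2$, that $z\ge2\Gamma_1$, and that $v_pz/4\ge2\Gamma_0+\Gamma_2$. By \eqref{eq:key}, with positive probability $A_z$ occurs and
\begin{equation}\label{eq:gap}
\MM_n\Delta\ge\tfrac34v_pZ-2\Gamma_0-\sum_{p<i\le n}\omega_i\Lambda_i\qquad\text{for all }n>p.
\end{equation}
We claim that $f_n=\Delta_n-\frac Z2g(p,n)$ is then at least $\delta$ for all $n$. This is true for $n\le p$. Let $n>p$ and assume it up to $n-1$. If $p<i\le n$ and $\ell_i\ge p$, then
\[Y_i-G_{\ell_i}=Y_i-Y_{\ell_i}-\Delta_{\ell_i}\le(\Gamma_1-Z/2)\,g(p,\ell_i)\le0,\]
so $\Lambda_i=0$. The sum in \eqref{eq:gap} is therefore at most $\Gamma_2$, and $\MM_nf=\MM_n\Delta-v_pZ/2\ge0$. Lemma \ref{lem:M}$(ii)$ gives $f_n\ge\min_{i<n}f_i\ge\delta$. The claim follows, so $N_k=\infty$ and $E_k$ occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
If $h_n=O(1+u_{\ell_n})$, then \eqref{W} holds, and so does \eqref{V} by Proposition \ref{prop:conv}$(ii)$. Conversely, assume \eqref{V} and \eqref{W}. Under either hypothesis on the discipline there is $D$ such that, for each $n$, $\min_{j>n}\ell_j$ is attained at some $j=j(n)\le n+D$: take $D=\sup d_n$ or $D=1$. For $n\ge r$,
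\[b_r\le\MM_nh\le v_n(h_n-h_{\ell_j})\le v_nw_j .\]
Lemma \ref{lem:path}$(i)$ gives $v_n\le(1+m_+)^Dv_j$, so $v_n\le v_n^2w_j/b_r\le Cv_j^2w_j$. Each $j$ is used at most $D$ times, hence $\sum v_n\le C\Sigma$. As $(\tau_n)$ is bounded, $\beta<\infty$. Thus $h_{\ell_n}=O(1+u_{\ell_n})$, and \eqref{W} gives $h_n=O(1+u_{\ell_n})$.
\end{proof}

\subsection{Coalescence criteria without a second moment}
Assume $\sup\tau_n<\infty$. Given a solution $\theta$, we use the weights $\omega_j=\Phi_j(\theta_j)$. In \eqref{eq:key} we then have $\E(e^{-\chi_n}\mid\GG_{n-1})=1$.

\begin{lemma}\label{lem:exp}
There is $C$ such that, for every solution $\theta$ and every $k\ge1$,
\[\P\Big(N_k=\infty,\ \sup_n\Big[\MM_nG+\sum_{i\le n}\omega_i\Lambda_i\Big]>1\Big)\le C\sum_i\theta_i .\]
\end{lemma}

\begin{proof}
Let $U_n=\sum_{i\le n}(\tau_i(\theta_i+\omega_i)+\chi_i)$. For $n<N_k$ this is the non-negative quantity in square brackets, and $\chi_n=0$ for $n\ge N_k$. So $1-e^{-U_n}$ is a non-negative submartingale. Its mean is at most $\sum_i\tau_i(\theta_i+\omega_i)\le C\sum_i\theta_i$, and Doob's inequality concludes.
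\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surv}]
If there is no survival, apply Lemmas \ref{lem:surv}$(ii)$ and \ref{lem:comp}$(i)$.

Assume survival. Define $E_k$, $A_z$ and $\Delta$ as in Section \ref{sec:coal}, now with $p=p_k=i_0+K-k$, and suppose $\P(E_{k-1})>0$. By Lemma \ref{lem:surv}$(iii)$ and Lemma \ref{lem:exp} for bus $k-1$, there is a solution $\theta$, positive on $[i_0,\infty)$, such that $E_{k-1}\cap\{\sup_n\MM_nY\le1\}$ has positive probability. Fix $Y$ in this event. Lemma \ref{lem:M}$(iii)$ gives $Y_i-Y_{i-1}\le1/\theta_i$ for $i\ge i_0$. By \eqref{eq:har}, with $D=\sup d_n$ and $\Gamma_1=D(1+m_+)^D$,
\[Y_n-Y_{\ell_n}\le\Gamma_1/\theta_{\ell_n}\qquad\text{whenever }\ell_n\ge p .\]
Let $\Gamma_2=\sum_{n:\,\ell_n<p}\omega_nY_n$ and choose $z$ with $\theta_pz\ge\Gamma_1+\Gamma_2+2$.

By the maximal inequality for the martingale $\exp(-\sum_{p<i\le n}\chi_i)$, the sums $\sum_{p<i\le n}\chi_i$ all exceed $-1$ with probability at least $1-1/e$, given $\GG_p$. Suppose that this happens and that $A_z$ occurs. We show by induction that $\Delta_n\ge\Gamma_1/\theta_n$ for all $n\ge p$. If this holds on $[p,n)$, then $\Lambda_i=0$ for all $i\le n$ with $\ell_i\ge p$. We have $\Delta\ge0$ and $\MM_pG\ge\theta_pz$, so Lemma \ref{lem:M}$(ii)$ and \eqref{eq:key} give
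\[\theta_n\Delta_n\ge\MM_nG-\MM_nY\ge(\theta_pz-1-\Gamma_2)-1\ge\Gamma_1 .\]
Hence $\P(E_k)>0$, and the line is separating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
$(i)$ The discipline is bounded, and $m(d_j-1)\le1$ for large $j$. If there were survival, Lemma \ref{lem:surv}$(iii)$ would provide a summable, eventually positive solution. Summing \eqref{eq:sol} over $i\ge p$, for $p$ large, would give
\[\sum_{i\ge p}\theta_i\le\sum_{j>p}m(d_j-1)\theta_j\le\sum_{j>p}\theta_j,\]
which is absurd. By Theorem \ref{thm:surv} the line is coalescent.

$(ii)$ Take a solution with sum $\eps$ from Lemma \ref{lem:super}. If the discipline is bounded, there is survival by Lemma \ref{lem:surv}$(i)$, and Theorem \ref{thm:surv} applies.

Assume $\sup d_n=\infty$ and let $k\ge2$. Suppose that $N_k=\infty$ and that the supremum in Lemma \ref{lem:exp} is at most $1$. Then $\theta_n\Lambda_n\to0$, because $\omega_n\ge c\,\theta_n$. Also $\theta_i(G_i-G_{i-1})\le1$ for all $i$. By \eqref{eq:geo},
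\[\theta_nH_n\le\theta_n\Lambda_n+\theta_nG_{\ell_n}\le\theta_n\Lambda_n+\theta_nG_{n_0}+\sum_{n_0<i\le\ell_n}\frac{\theta_n}{\theta_i}\le o(1)+C\rho^{-d_n}.\]
Thus $\liminf\theta_nH_n=0$, an event of probability zero by Lemma \ref{lem:super}. So $\P(N_k=\infty)\le C\eps$, and we let $\eps\to0$.
\end{proof}

\appendix
\section{Random disciplines and examples}\label{app:ex}

\begin{corollary}
Consider a homogeneous line with $\E S^2<\infty$ and $d_n=D_n\wedge n$, where the $D_n$ are i.i.d.\ positive integers, independent of the customers. For almost every $(D_n)$, the line is separating if the law of $D_1$ has bounded support and $\limsup n^{-1}\log u_n>0$. Otherwise it is coalescent.
\end{corollary}

\begin{proof}
By ergodicity there are a.s.\ infinitely many cuts or a.s.\ none, so $r=1$. If $u$ is bounded, then \eqref{V} fails and the claim holds. This covers the case of infinitely many cuts. Without cuts, Lemma \ref{lem:path} shows that $\{u_n\to\infty\}$ is a tail event, and we may assume that it has probability $1$. The sequence $\log(v_i/v_{i+1})$ is then stationary, ergodic and bounded above by $\log(1+m)$. So $-n^{-1}\log v_n$ converges a.s.\ to a constant $\lambda\in[-\infty,\infty)$. By Lemma \ref{lem:path},
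\[u_n-u_{n-1}=\gamma(1,n)\le1/v_n\le u_n .\]
Hence $\lambda>0$ if and only if $\limsup n^{-1}\log u_n>0$.

Kesten \cite{Kes} proved that the partial sums $T_n$ of a stationary sequence satisfy $\liminf T_n/n>0$ a.s.\ on $\{T_n\to\infty\}$. If $\lambda\le0$, it follows that $v_n\not\to0$, so $\Sigma=\infty$ and \eqref{V} fails. If $\lambda>0$, then $\beta<\infty$. For bounded $D_1$ we get $h_n=O(u_n)=O(1+u_{\ell_n})$, and Corollary \ref{cor:mean} applies.

Finally let $\lambda>0$ and let $D_1$ be unbounded. As $u$ grows exponentially, there is $\eps>0$ such that a.s.\ $\gamma(1,i)\ge\eps u_i$ for infinitely many $i$. This property of $i$ depends on $D_1,\dots,D_i$ only. Fix $J$. By the conditional Borel--Cantelli lemma, infinitely many such $i$ satisfy $D_{i+1},\dots,D_{i+J}>J$. For these, $\ell_{i+J}<i$ and $u_{i+J}\ge\gamma(1,i)\,g(i,i+J)\ge\eps(1+m)^Ju_i$. So $u_n/(1+u_{\ell_n})$ is unbounded. Since $h_n-h_{\ell_n}\ge b_1(u_n-u_{\ell_n})$, condition \eqref{W} fails.
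\end{proof}

In the first two examples the line is homogeneous, $S=1$ and $\alpha=1/2$. Then $m=1$, and $\gamma(i,n)$ is the number of paths from $i$ to $n$.

\begin{example}[The critical window]
Start from the critical discipline $d_n=2\wedge n$, and set $d_n=3$ at stations $4\le n_1<n_2<\cdots$ with $n_{s+1}\ge n_s+2$. Then $\gamma(i,n)=2^{\#\{s:\ i+2\le n_s\le n\}}$, so $v_i=2^{-\#\{s:\ n_s\le i+1\}}$. By Corollary \ref{cor:mean} the line is separating if and only if $\sum v_i<\infty$, that is, if and only if $\sum_sn_s2^{-s}<\infty$.
\end{example}

\begin{example}[Separation despite a law of large numbers]
Let $d_n=1$ unless $n=a^2$ with $a\ge2$. Let $\ell_{a^2}=(a-3)^2-1$ if $a\in\{8,16,32,\dots\}$, and $\ell_{a^2}=(a-1)^2-1$ otherwise. There is no cut. Arrows end only at squares, and each exceptional value of $a$ triples the number of long paths. With $\eta=\log_23\in(3/2,2)$, we get $\gamma(i,a^2)\asymp(a^2/i)^{\eta/2}$ for $i\le a^2$. Hence $w_n\asymp x_n$ is of order $n$ at the squares and of order $1$ elsewhere, and
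\[u_n\asymp n^{(1+\eta)/2},\qquad v_n\asymp n^{-\eta/2},\qquad h_n\asymp n^{3/2}.\]
So $\Sigma\asymp\sum_nn^{-\eta}+\sum_aa^{2-2\eta}<\infty$ and $h_n-h_{\ell_n}=2w_n=O(n)=O(1+u_{\ell_n})$. By Theorem \ref{thm:main} the line is separating. On the other hand $u_n=o(h_n)$, so $H_n/h_n\to1$ a.s.\ by Theorem \ref{thm:one}. In particular Corollary \ref{cor:mean} does not extend to all disciplines.
\end{example}

\begin{example}[The mean criterion needs a second moment]\label{ex:heavy}
Let $S$ be any boarding time with $\E S^2=\infty$. Let $\Phi$ be the Laplace exponent for the intensity $1/2$, and let $y_t$ be its $t$-th iterate started from $\infty$, so that $y_t\downarrow0$. As $\theta\to0$,
\[\frac1{\Phi(\theta)}-\frac1\theta\ge\frac{\theta-\Phi(\theta)}{\theta^2}\to\infty,\]
hence $ty_t\to0$. Choose $1\le i_1<i_2<\cdots$ such that $t_j=2^{i_j-j}$ satisfies $t_jy_{t_j}\le4^{-j}$.

Take $d_n=2\wedge n$, $\tau_n=1$ and $\alpha_n\in\{1/2,2/3\}$, so that $m_n\in\{1,2\}$. Put $\pi_n=m_2\cdots m_n=1/v_n$. For $j=1,2,\dots$ in turn, use the intensity $2/3$ until $\pi_n=2^{i_j}$, and then the intensity $1/2$ on a block of $t_j$ stations. Then $\sum v_n<\infty$, so $h_n=O(1+u_{n-d_n})$ by Lemmas \ref{lem:v} and \ref{lem:path}. For any solution, $\pi_n\theta_n$ is non-decreasing, and just before the $j$-th block it is at most $2^{i_j}y_{t_j}\le2^{-j}$. So the only solution is $0$, and the line is coalescent by Theorem \ref{thm:surv}.
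\end{example}

\section{M/G/1 queues}\label{app:q}
The busy period satisfies $\E\Theta_n=1/(1-\alpha_n)$ and $\E\Theta_n^2=\E S^2/(1-\alpha_n)^3\in(0,\infty]$; see \cite[Section 5.8]{Kle}. This gives the mean and the variance of $B_n(t)$.

\begin{lemma}\label{lem:q}
The following bounds hold uniformly in $n$.

\noindent$(i)$ $\E|B_n(t)-m_nt|\ge c\sqrt t$ for all $t\ge\tau_-$.

\noindent$(ii)$ For fixed $t,M>0$, $\P(B_n(t)=0)$ and $\P(B_n(t)>M)$ are bounded away from $0$.

\noindent$(iii)$ For fixed $D$, $-\Phi_n''$ is bounded away from $0$ on $(0,D]$.
\end{lemma}

\begin{proof}
Choose $0<a<a'$ with $\P(a\le S\le a')>0$. A busy period reduces to its first service if nobody arrives during that service. Hence
\[1\ge\nu_n((0,\infty))\ge\nu_n([a,a'])\ge\alpha_ne^{-a'}\P(a\le S\le a')\ge c .\]
This gives $(ii)$, and also $(iii)$ since $-\Phi_n''(\theta)=\int y^2e^{-\theta y}\nu_n(dy)$. For $(i)$, let $Q$ be the centered sum of the jumps of $B_n$ before time $t$ with size in $[a,a']$. The other jumps are independent of $Q$, so $\E|B_n(t)-m_nt|\ge\E|Q|$ by Jensen's inequality. For $t\ge\tau_-$ we have $\E Q^2\ge ct$ and $\E Q^4\le3(\E Q^2)^2+a'^2\E Q^2\le C(\E Q^2)^2$. H\"older's inequality gives $\E|Q|\ge(\E Q^2)^{3/2}(\E Q^4)^{-1/2}\ge c\sqrt t$.
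\end{proof}

\end{document}
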